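\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Precise asymptotics of the quantization error]
{Precise asymptotics of the quantization error for self-affine measures on carpets and sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-affine measure on a sponge in $\R^d$ with separated principal projections. For every order $r>0$, we find the asymptotic form of the $n$th quantization error for $\mu$ up to a factor $1+o(1)$. It is the product of powers of $n$, $\log n$ and $\log\log n$ with a positive quasi-periodic factor, which is constant in the non-arithmetic case. On Lalley-Gatzouras carpets and sponges the logarithms are absent, so the quantization coefficient exists in the non-arithmetic case. This sharpens Zhu's two-sided bounds for carpets and extends them to all dimensions. Examples show that each of the factors does occur. In particular, the quantization coefficient can vanish on a Bara\'nski carpet.
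\end{abstract}

\maketitle

\section{Introduction}
Quantization theory asks how well a probability measure can be approximated by measures with $n$ atoms. The standard reference is the monograph of Graf and Luschgy \cite{GL00}. We study this question, as $n\to\infty$, for self-affine measures generated by diagonal matrices.

\subsection{Quantization error and quantization coefficients}
Let $r\in(0,\infty)$ and let $\nu$ be a compactly supported probability measure on the Euclidean space $\R^d$. Its $n$th quantization error $e_{n,r}(\nu)$ of order $r$ is given by
\[
e_{n,r}^r(\nu):=\inf\Big\{\int\dist(x,\alpha)^rd\nu(x):\alpha\subset\R^d,\ 1\le\card\alpha\le n\Big\}.
\]
The upper and lower limits of $n^{r/s}e^r_{n,r}(\nu)$ are the $s$-dimensional upper and lower quantization coefficients $\overline Q_r^s(\nu)$ and $\underline Q_r^s(\nu)$. When they agree, the quantization coefficient is said to exist. They can both be positive and finite only if $s$ is the quantization dimension $\lim_n\log n/(-\log e_{n,r}(\nu))$.

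\subsection{Earlier results}
Zador's theorem gives the existence of the quantization coefficient for absolutely continuous measures \cite[Theorem 6.2]{GL00}. For suitably separated self-similar measures, existence in the non-arithmetic case is due to P\"otzelberger \cite{P04} and to Graf and Luschgy \cite{GL05}. For general measures, quantization dimensions are described in \cite{KNZ,K26}, but these results do not detect subpolynomial factors.

For self-affine measures on Bedford-McMullen carpets, Kesseb\"ohmer and Zhu \cite{KZ} computed the quantization dimension $s_r$, and Zhu \cite{Z18} showed that
\begin{equation}\label{zhu}
0<\underline Q_r^{s_r}(\mu)\le\overline Q_r^{s_r}(\mu)<\infty.
\end{equation}
The work closest to ours is \cite{Z25}, where Zhu proves (\ref{zhu}) on the carpets of Lalley and Gatzouras \cite{LG}. For Bara\'nski carpets \cite{B} and for sponges, the $L^q$-spectrum was found by Feng and Wang \cite{FW} and by Kolossv\'ary \cite{Ko}; it need not be given by the expected closed formula \cite{FLMY}. We are not aware of earlier results on the exact order of the error in these two classes, or on the existence of the quantization coefficient for general self-affine measures on carpets, even of Bedford-McMullen type.

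\subsection{Self-affine sponges}
Let $[d]:=\{1,\dots,d\}$ and let $G$ be a finite set with $\card G\ge2$. We consider pairwise distinct maps
\[
f_i(x)=(f_{i,1}(x_1),\dots,f_{i,d}(x_d)),\quad f_{i,k}(y)=a_{i,k}y+b_{i,k},\quad i\in G,
\]
with $0<a_{i,k}<1$ and $f_{i,k}([0,1])\subset[0,1]$. Their attractor $E$ is called a \emph{sponge}. Given a positive probability vector $(p_i)_{i\in G}$, let $\mu$ be the probability measure with $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$.

A non-empty set $J\subset[d]$ is called \emph{dominant} if $J=\{k:a_{i_1,k}\cdots a_{i_n,k}>\delta\}$ for some $i_1,\dots,i_n\in G$ and $\delta>0$. In particular, $[d]$ is dominant. Write $f_i^J:=(f_{i,k})_{k\in J}$. Throughout the paper we assume the following.
\begin{enumerate}
\item[(A1)] If $J$ is dominant and $f_i^J\ne f_{i'}^J$, then $f_i^J((0,1)^J)\cap f_{i'}^J((0,1)^J)=\emptyset$.
\item[(A2)] For each $k$, neither $0$ nor $1$ is fixed by all the maps $f_{i,k}$, $i\in G$.
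\end{enumerate}
Condition (A1) follows from the separation of principal projections condition of \cite{Ko}. It holds for \emph{Bara\'nski sponges}, where for each $k$ distinct maps $f_{i,k}$ send $(0,1)$ to disjoint intervals. If (A1) holds and $a_{i,1}>\dots>a_{i,d}$ for all $i$, then $E$ is a \emph{Lalley-Gatzouras sponge}. For $d=2$ these are the carpets of \cite{Z25}, with the two axes interchanged.

Condition (A2) is a normalization. If it fails for $k$, then $E$ lies in a face of the cube and we delete the $k$th coordinate. The intervals $f_{i,k}((0,1))$ then have a common point, so the deletion preserves (A1) and keeps the maps distinct.

\subsection{Notation}\label{notation}
We fix $r>0$ and write $\one:=(1,\dots,1)\in\R^d$. Positive constants $c,C$ may change from line to line; unless indicated otherwise, they depend only on the fixed data. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to such constants.

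For dominant $J$, let $G_J:=\{f_i^J:i\in G\}$. Its elements are the \emph{letters of type $J$}, and we identify $G_{[d]}$ with $G$. For $j=f_i^J$, let $p_j$ be the sum of all $p_{i'}$ with $f_{i'}^J=j$. Put $a_{j,k}:=a_{i,k}$ for $k\in J$, $a_{j,k}:=1$ for $k\notin J$, and
\[
v_j:=\big(-\log(p_ja_{j,k}^r)\big)_{k=1}^d\in[0,\infty)^d\setminus\{0\}.
\]

By a \emph{chain} we mean a maximal family $\CC$ of dominant sets that is totally ordered by inclusion. For a non-negative vector $q=(q_j)$ indexed by the letters with type in $\CC$, put
\[
q_J:=\sum_{j\in G_J}q_j,\quad v(q):=\sum_jq_jv_j,\quad\mathcal H(q):=\sum_{J\in\CC}\sum_{j\in G_J}q_j\log\frac{q_J}{q_j}.
\]
In analogy with the variational formula of \cite{Ko}, and with $\max\emptyset=-\infty$, we define
\[
t_\CC:=\max\{\mathcal H(q):v(q)=\one\},\qquad t:=\max_\CC t_\CC.
\]
A chain is \emph{leading} if $t_\CC=t$. For $z\in\R^d$, write
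\[
P_j:=e^{-\langle z,v_j\rangle},\quad\phi_J(z):=\sum_{j\in G_J}P_j,\quad m_J:=\sum_{j\in G_J}P_jv_j.
\]
We call $(z,\lambda)\in\R^d\times[0,\infty)^\CC$ a \emph{critical pair} for $\CC$ if
\[
\phi_J(z)\le1\ \text{ and }\ \lambda_J(1-\phi_J(z))=0\quad(J\in\CC),\qquad\sum_{J\in\CC}\lambda_Jm_J=\one.
\]
Every leading chain has a critical pair (Lemma \ref{critical}). We fix one and put
\[
A:=\{J\in\CC:\phi_J(z)=1\},\qquad A_0:=\{J\in\CC:\lambda_J>0\}\subset A.
\]
For $\tau\in[0,\infty)^A$ and $j\in G_J$ with $J\in A$, let $\tau_j:=\tau_JP_j$. For $L\ge1$, define
\begin{gather*}
m_\tau:=\sum_j\tau_jv_j,\qquad\Gamma_\tau:=I+\sum_j\tau_jv_jv_j^{\top},\qquad D(\tau):=\sqrt{\det\Gamma_\tau},\\
\rho(\tau,L):=|\Gamma_\tau^{-1/2}(m_\tau-L\one)|,\qquad W_\CC(L):=\int_{\{\tau:\rho(\tau,L)\le1\}}\frac{d\tau}{D(\tau)}.
\end{gather*}
As we show in Section \ref{secW}, there are a rational number $\kappa$ and an integer $\ell\ge0$ with
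\begin{equation}\label{kappa}
\sum_{\CC\text{ leading}}W_\CC(L)\asymp L^{-\kappa}(\log L)^\ell\qquad(L\to\infty).
\end{equation}

Finally, let $V_\CC$ be the linear span of the vectors $v_j$ with type in $A_0$, and let $H_\CC$ be the closed group they generate. Then $\one\in V_\CC$, and $V_\CC/H_\CC$ is compact. We put
\[
\iota(L):=(L\one+H_\CC)_\CC\in\prod_{\CC\text{ leading}}V_\CC/H_\CC,\qquad\T:=\overline{\iota(\R)}.
\]
The group $\T$ is a torus. We speak of the \emph{non-arithmetic case} if it is a single point.

\subsection{Statement of the main results}

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}, and let $r>0$. Then $0<t<1$ and $0\le\kappa\le\frac{d-1}2$, with $\ell=0$ if $\kappa=0$. Put
\[
s_r:=\frac{rt}{1-t},\qquad L_n:=\frac1t\log\frac{n(\log n)^\kappa}{(\log\log n)^\ell}.
\]
There is a continuous function $Q:\T\to(0,\infty)$ such that, as $n\to\infty$,
\[
n^{r/s_r}e_{n,r}^r(\mu)=\bigg(\frac{(\log\log n)^\ell}{(\log n)^\kappa}\bigg)^{1/t}\big(Q(\iota(L_n))+o(1)\big).
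\]
In the non-arithmetic case $Q$ is a constant. If $\card G>d$, this case occurs for Lebesgue almost every probability vector $(p_i)$.
\end{theorem}

Thus $\overline Q_r^{s_r}(\mu)$ is always finite, and (\ref{zhu}) holds if and only if $\kappa=0$. The theorem also shows that $\kappa$ and $\ell$ do not depend on the choice of critical pairs.

\begin{theorem}\label{LG}
Let $E$ be a Lalley-Gatzouras sponge in $\R^d$. Then $\kappa=\ell=0$, so
\[
n^{r/s_r}e_{n,r}^r(\mu)=Q(\iota(t^{-1}\log n))+o(1).
\]
Here $t$ is the only real number for which some $\beta\in\R^d$ satisfies
\begin{equation}\label{LGeq}
\sum_{j\in G_{[k]}}p_j^t\prod_{l=1}^ka_{j,l}^{\beta_l}=1\quad(1\le k\le d),\qquad\beta_1+\dots+\beta_d=rt.
\end{equation}
Suppose that every $\xi\in\R^d$ with $\langle\xi,v_j\rangle\in\mathbb Z$ for all letters $j$ is orthogonal to $\one$. Then $\lim_nn^{r/s_r}e_{n,r}^r(\mu)$ exists and is positive and finite.
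\end{theorem}

The next result makes the planar case explicit, and shows that no factor in Theorem \ref{main} can be omitted.

\begin{proposition}\label{sharp}
{\rm(1)} If $d=2$, then $\ell=0$. Moreover, $\kappa=0$ if $A=\CC$ for some leading chain $\CC$, and $\kappa=\frac12$ otherwise.

{\rm(2)} For every $r>0$, there is a self-affine measure on a Lalley-Gatzouras carpet with $\underline Q_r^{s_r}(\mu)<\overline Q_r^{s_r}(\mu)$.

{\rm(3)} For every $r>0$ and $d\ge2$, there is a self-affine measure on a Bara\'nski sponge with $\kappa=\frac{d-1}2$ and $\ell=0$. In particular, $\overline Q_r^{s_r}(\mu)=0$.

{\rm(4)} For every sufficiently small $r>0$, there is a self-affine measure on a Bara\'nski sponge in $\R^8$ with $e_{n,r}^r(\mu)\asymp n^{-1}(\log n)^{-5}(\log\log n)^2$.
\end{proposition}

\begin{remark}
On a Bedford-McMullen carpet, $v_i-v_{i'}=\log(p_{i'}/p_i)\one$ for $i,i'\in G$. Hence the quantization coefficient exists for every $r$ as soon as two of the numbers $\log(p_{i'}/p_i)$ are rationally independent. We do not decide for which arithmetic systems $Q$ is constant. It is constant for Lebesgue measure, by Zador's theorem, and it is not constant in Proposition \ref{sharp} (2).
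\end{remark}

The proof has three parts. In Section 2 we replace the constraint $\card\alpha\le n$ by a penalty, and show that the penalized error is nearly additive over approximate cubes. In Section 3 we prove a renewal theorem which counts these cubes by mass and by all their side lengths. In Section 4 we combine the two, remove the penalty and construct the examples. Stopping approximate squares according to mass times diameter to the power $r$ comes from \cite{KZ,Z18,Z25}. A penalized formulation was used for entropy-constrained quantization in \cite{GLL}.

\section{Approximate cubes and the quantization error}

\subsection{Basic facts}
A \emph{word} $\sigma$ is a finite, possibly empty, string of letters whose types decrease weakly under inclusion. Its letters of type $J$ form its \emph{$J$-block}. Let $\Psi_\CC$ be the set of words with all types in $\CC$. Let $p_\sigma$ and $a_{\sigma,k}$ be the products of $p_j$ and of $a_{j,k}$ over the letters of $\sigma$, and let $v_\sigma$ be the sum of the $v_j$. We write
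\[
N_\CC(x,R):=\card\{\sigma\in\Psi_\CC:|v_\sigma-x|\le R\}.
\]
Let $n_k(\sigma)$ be the number of letters whose type contains $k$. These letters come first in $\sigma$, and the last of them ends a block.

Let $[\sigma]$ be the set of $\ii=(i_n)\in G^{\mathbb N}$ such that, at each position $n$ of $\sigma$, the letter of $\sigma$ is $f_{i_n}^J$, where $J$ is its type. The box
\[
F_\sigma:=\prod_{k=1}^df_{i_1,k}\circ\dots\circ f_{i_{n_k(\sigma)},k}([0,1]),\qquad\ii\in[\sigma],
\]
does not depend on $\ii$ and has sides $a_{\sigma,k}$. We denote its diameter by $|F_\sigma|$. Let $\pi:G^{\mathbb N}\to E$ be the coding map. Restrict the Bernoulli measure with weights $(p_i)$ to $[\sigma]$, and let $\mu_\sigma$ be its image under $\pi$. This measure has mass $p_\sigma$ and is carried by $F_\sigma$.

Put $\Delta(\sigma,\omega):=\sum_k|n_k(\sigma)-n_k(\omega)|$. If $[\sigma]\cap[\omega]\ne\emptyset$, the two words have the same letter wherever they have the same type. So they differ in at most $\Delta(\sigma,\omega)$ positions, and these positions are determined by the numbers $n_k$. This gives two facts.
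\begin{enumerate}
\item[(F1)] If $[\sigma]\cap[\omega]\ne\emptyset$, then $|\log(p_\sigma/p_\omega)|\le C\Delta(\sigma,\omega)$.
\item[(F2)] Given $\omega$ and $R\ge1$, at most $e^{CR}$ words $\sigma$ satisfy $[\sigma]\cap[\omega]\ne\emptyset$ and $\Delta(\sigma,\omega)\le R$.
\end{enumerate}

For $\ii\in G^{\mathbb N}$ and $s>0$, let $n_k$ be the least $n$ with $a_{i_1,k}\cdots a_{i_n,k}\le e^{-s}$. The non-empty sets $\{k:n_k\ge n\}$ are dominant. Hence there is a unique word $\sigma=\sigma_s(\ii)$ with $\ii\in[\sigma]$ and $n_k(\sigma)=n_k$ for all $k$. We call it an \emph{$s$-word}; its box is an approximate cube with sides $\asymp e^{-s}$. For fixed $s$ the sets $[\sigma_s(\ii)]$ partition $G^{\mathbb N}$, and these partitions become finer as $s$ grows. In an $s$-word, the first $n-1$ letters determine whether there is an $n$th letter and what its type is. So distinct $s$-words first differ in two letters of the same type. By (A1), their boxes have disjoint interiors.

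Put $\mathcal E(\ii,s):=p_{\sigma_s(\ii)}e^{-rs}$. Since $p_{\sigma_s(\ii)}$ is non-increasing in $s$, and by (F1),
\begin{equation}\label{energy}
r(s'-s)\le\log\frac{\mathcal E(\ii,s)}{\mathcal E(\ii,s')}\le C(1+s'-s),\qquad0<s\le s'.
\end{equation}
Let $\theta\in(0,1]$ and let $L$ be large. Stop each $\ii$ at the first $s\in\{\theta,\theta+1,\dots\}$ with $\mathcal E(\ii,s)\le e^{-L}$, and let $\Lambda_\theta(L)$ be the set of the resulting words $\sigma_s(\ii)$. Their cylinders partition $G^{\mathbb N}$, their boxes have disjoint interiors, and $\mu=\sum_{\sigma\in\Lambda_\theta(L)}\mu_\sigma$. By (\ref{energy}), the stopping scale satisfies $s\asymp L$ and $\mathcal E(\ii,s)\asymp e^{-L}$. Hence there is a constant $R_0$ such that, uniformly in $\theta$,
\begin{equation}\label{stop}
n_k(\sigma)\asymp L,\quad e^Lp_\sigma|F_\sigma|^r\asymp1,\quad|v_\sigma-L\one|\le R_0\qquad(\sigma\in\Lambda_\theta(L)).
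\end{equation}

\begin{lemma}\label{compare}
For all large $L$, and for every $\theta$, every $R\ge1$ and every chain $\CC$,
\[
e^{-CR}N_\CC(L\one,R)\le\card\Lambda_\theta(L)\le\sum_{\CC'}N_{\CC'}(L\one,R_0).
\]
\end{lemma}
\begin{proof}
The second inequality follows from (\ref{stop}). For the first, let $|v_\sigma-L\one|\le R$. Choose $\ii\in[\sigma]$, and let $\omega=\sigma_s(\ii)\in\Lambda_\theta(L)$ be its stopping word. The numbers $-\log a_{\sigma,k}$ differ from each other by at most $2R/r$. With $s':=1+\max_k(-\log a_{\sigma,k})$, we therefore have $\Delta(\sigma,\sigma_{s'}(\ii))\le CR$. By (F1), $|\log\mathcal E(\ii,s')+L|\le CR$. Now (\ref{energy}) gives $|s-s'|\le CR$, so $\Delta(\sigma,\omega)\le CR$. By (F2), the map $\sigma\mapsto\omega$ is at most $e^{CR}$-to-one.
\end{proof}

The next proof uses the method of types, as in \cite{Ko}.

\begin{lemma}\label{critical}
{\rm(1)} For every $\CC$ and $R$, $\limsup_{L\to\infty}L^{-1}\log N_\CC(L\one,R)\le t_\CC$.

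{\rm(2)} If $(z,\lambda)$ is a critical pair for $\CC$, then $t_\CC=\langle z,\one\rangle$.

{\rm(3)} We have $0<t<\infty$, and every leading chain has a critical pair.
\end{lemma}
\begin{proof}
(1) The number of words with letter counts $Lq$ is a product of multinomial coefficients, and is at most $e^{L\mathcal H(q)}$. Only polynomially many count vectors satisfy $|v(q)-\one|\le R/L$, and the corresponding $q$ stay in a compact set. The claim follows from the continuity of $\mathcal H$.

(2) Jensen's inequality gives
\begin{equation}\label{gibbs}
\mathcal H(q)\le\langle z,v(q)\rangle+\sum_Jq_J\log\phi_J(z),
\end{equation}
with equality exactly when $q_j=q_JP_j/\phi_J(z)$ for all $J$ and $j\in G_J$. Thus $t_\CC\le\langle z,\one\rangle$, and equality is attained at $q_j=\lambda_JP_j$.

(3) By (\ref{stop}), each $\sigma\in\Lambda_\theta(L)$ has at least $cL$ letters from $G$, so $p_\sigma\le e^{-cL}$. Together with (1) and Lemma \ref{compare}, this gives $e^{cL}\le\card\Lambda_\theta(L)\le e^{tL+o(L)}$. Hence $t>0$, while $t<\infty$ by compactness.

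Let $\CC$ be leading and let $q\ge0$ be arbitrary. There are $e^{L\mathcal H(q)+o(L)}$ words with letter counts $\lfloor Lq_j\rfloor$, and they satisfy $|v_\sigma-L\one|\le L|v(q)-\one|+C$. Lemma \ref{compare} yields
\[
\mathcal H(q)\le t+C|v(q)-\one|.
\]
Since $\mathcal H$ is concave and homogeneous, $\{(v(q),y):q\ge0,\ y\le\mathcal H(q)\}$ is a convex cone. It contains $(\one,t)$ and misses the open convex set $\{(x,y):y>t+C|x-\one|\}$. A separating hyperplane passes through $(\one,t)$ and is not vertical. So for some $z$,
\[
\mathcal H(q)\le t+\langle z,v(q)-\one\rangle\quad\text{for all }q\ge0.
\]
Let $q^*$ be a maximizer in the definition of $t_\CC$. Testing with all positive multiples of $q^*$ gives $\langle z,\one\rangle=t$, and hence $\mathcal H(q)\le\langle z,v(q)\rangle$. Taking $q_j=P_j$ on $G_J$ and $q_j=0$ elsewhere, we get $\phi_J(z)\le1$. Finally, $\mathcal H(q^*)=\langle z,v(q^*)\rangle$. By (\ref{gibbs}) and its equality case, $\lambda_J:=q_J^*$ completes $z$ to a critical pair.
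\end{proof}

\subsection{Localization of the quantization error}
For a finite measure $\nu$ with compact support, define the penalized error
\[
\Phi(\nu):=\min\Big\{\card\alpha+\int\dist(x,\alpha)^rd\nu(x):\alpha\subset\R^d\text{ finite and non-empty}\Big\}.
\]
One may restrict to sets of bounded cardinality in any closed ball that carries $\nu$, so the minimum is attained. Clearly $\Phi(\nu+\nu')\le\Phi(\nu)+\Phi(\nu')$, and
\begin{equation}\label{lagr}
\Phi(e^L\mu)=\min_{n\ge1}\big(n+e^Le_{n,r}^r(\mu)\big).
\end{equation}

Let $K$ be large and let $L$ be large in terms of $K$. Each $\omega\in\Lambda_\theta(L)$ has a unique \emph{ancestor} $\sigma\in\Lambda_\theta(L-K)$ with $[\omega]\subset[\sigma]$. We have $F_\omega\subset F_\sigma$ and, by (\ref{energy}),
\begin{equation}\label{gap}
cK\le n_k(\omega)-n_k(\sigma)\le CK\qquad(1\le k\le d).
\end{equation}
Using (\ref{stop}), fix $C_0>2$ so that always $e^Lp_\omega|F_\omega|^r((C_0-1)^r-1)>1$. We call $\omega$ \emph{bad} if $\dist(F_\omega,\partial F_\sigma)\le C_0|F_\omega|$, and we let $B_\theta(K,L)$ be the number of bad words. As in the proof of Zador's theorem in \cite{GL00}, we decouple the boxes by adding points near their boundaries.

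\begin{lemma}\label{local}
Let $\alpha$ be a minimizer for $\Phi(e^L\mu)$ and put $B:=B_\theta(K,L)$. There are non-empty sets $\alpha_\sigma$, $\sigma\in\Lambda_\theta(L-K)$, with $\sum_\sigma\card\alpha_\sigma\le\card\alpha+B$ and
\[
\sum_\sigma e^L\int\dist(x,\alpha_\sigma)^rd\mu_\sigma\le e^L\int\dist(x,\alpha)^rd\mu+CB.
\]
Moreover,
\begin{gather}
0\le\sum_{\sigma\in\Lambda_\theta(L-K)}\Phi(e^L\mu_\sigma)-\Phi(e^L\mu)\le CB,\label{additive}\\
e^{-CK}(\card\Lambda_\theta(L)-B)\le\card\alpha\le\Phi(e^L\mu)\le C\card\Lambda_\theta(L).\label{order}
\end{gather}
\end{lemma}
\begin{proof}
If $\omega\in\Lambda_\theta(L)$ and $x\in F_\omega$, then $\dist(x,\alpha)\le C_0|F_\omega|$. Otherwise, adding $x$ to $\alpha$ would lower the integral term by more than $1$, by the choice of $C_0$. Consequently, if $\omega$ is not bad and has ancestor $\sigma$, the points of $\alpha$ nearest to $x$ lie in the interior $F_\sigma^\circ$.

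Let $\alpha_\sigma$ consist of $\alpha\cap F_\sigma^\circ$ and one point of $F_\omega$ for each bad $\omega$ with ancestor $\sigma$. The sets $F_\sigma^\circ$ are disjoint, and a bad word contributes at most $e^Lp_\omega|F_\omega|^r\le C$ to the sum of integrals. This proves the first assertion. With subadditivity it gives (\ref{additive}).

By (\ref{gap}) and (F2), each $\sigma$ is the ancestor of at most $e^{CK}$ words. If one of them is not bad, then $\alpha$ meets $F_\sigma^\circ$. This gives the first inequality in (\ref{order}). For the last one, place one point in each $F_\omega$.
\end{proof}

\section{Auxiliary measures and a renewal theorem}
In this section $\CC$ is a leading chain with its critical pair $(z,\lambda)$. We write $W,V,H$ for $W_\CC,V_\CC,H_\CC$, and regard $\lambda$ as an element of $[0,\infty)^A$.

\subsection{The integral $W$}\label{secW}
We can write
\begin{equation}\label{mean}
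m_J=\gamma_J\one+u_J,
\end{equation}
where $\gamma_J:=-\sum_{j\in G_J}P_j\log p_j\ge0$, and $u_J$ is positive on $J$ and zero off $J$. The vectors $u_J$, $J\in A$, are linearly independent because their supports are strictly nested. The span of $\{m_J:J\in A\}$ contains $\one$, and hence all these $u_J$. So the $m_J$, $J\in A$, are linearly independent. Also, $\sum_J\lambda_Ju_J$ is a non-zero multiple of $\one$, which forces
\begin{equation}\label{top}
[d]\in A_0.
\end{equation}
By linear independence, $|\tau-L\lambda|\le C|m_\tau-L\one|\le C\rho\,(L+|\tau-L\lambda|)^{1/2}$, where $\rho=\rho(\tau,L)$. Thus
\begin{equation}\label{window}
|\tau-L\lambda|\le C(\rho\sqrt L+\rho^2).
\end{equation}
The Cauchy-Binet formula gives
\begin{equation}\label{CB}
D(\tau)^2\asymp\max_{\mathcal B}\prod_{j\in\mathcal B}\tau_j.
\end{equation}
Here $\mathcal B$ runs over the sets of letters with type in $A$ whose vectors $v_j$ are linearly independent, including the empty set.

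\begin{lemma}\label{W}
Let $L,R\ge1$.

{\rm(1)} $\int_{\{\rho\le R\}}D(\tau)^{-1}d\tau\le CR^CW(L)$.

{\rm(2)} $L^{-(d-1)/2}\lesssim W(L)<\infty$.

{\rm(3)} If $m_J\in V$ for all $J\in A$, then, as subsets of $[0,\infty)^A$,
\[
\{|\tau-L\lambda|\le c\sqrt L\}\subset\{\rho\le1\}\subset\{|\tau-L\lambda|\le C\sqrt L\}.
\]
If $v_j\in V$ for all letters with type in $A$, then $W(L)\asymp L^{-(\dim V-\card A)/2}$.
\end{lemma}
\begin{proof}
(1) Let $\rho(\tau,L)\le R$ and $\tau':=(1-R^{-2})L\lambda+R^{-2}\tau$. If $\tau_J<L\lambda_J/2$ for some $J$, then $L\le CR^2$ by (\ref{window}). So in all cases $L\lambda_J\le CR^2(1+\tau_J)$, and therefore
\[
R^{-2}\Gamma_\tau\le\Gamma_{\tau'}\le CR^2\Gamma_\tau.
\]
Since $m_{\tau'}-L\one=R^{-2}(m_\tau-L\one)$, we get $\rho(\tau',L)\le1$. Also $D(\tau')\le CR^dD(\tau)$. The change of variables $\tau\mapsto\tau'$ proves (1).

(2) Finiteness follows from (\ref{window}). If $|\tau-L\lambda|\le c\sqrt L$ with $c$ small, then $\tau_J\ge L\lambda_J/2$ for all $J$. Hence
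\begin{equation}\label{onV}
|\Gamma_\tau^{-1/2}x|\le CL^{-1/2}|x|\qquad(x\in V).
\end{equation}
If in addition $\tau_J\le c$ for $J\notin A_0$, then $\rho\le1$, and $D(\tau)^2\asymp L^{\dim V}$ by (\ref{CB}). So $W(L)\gtrsim L^{(\card A_0-\dim V)/2}\ge L^{-(d-1)/2}$.

(3) The inclusions follow from (\ref{onV}) and (\ref{window}). Under the last hypothesis, (\ref{CB}) gives $D(\tau)^2\asymp L^{\dim V}$ on these sets for large $L$, and their volumes are of order $L^{\card A/2}$.
\end{proof}

We use the following theorem of Comte, Lion and Rolin \cite{CLR}: the volume of the fibres of a globally subanalytic family, where it is finite, is a polynomial in finitely many globally subanalytic functions of the parameter and their logarithms. Semialgebraic sets are globally subanalytic, and a globally subanalytic function of one variable has a convergent Puiseux expansion at $+\infty$ (see \cite{vdD}). So for a single large parameter $L$, the volume is a polynomial in $\log L$ whose coefficients are convergent Puiseux series. Applied to subgraphs, this gives:
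\begin{enumerate}
\item[(CLR)] Let $F(\tau,L)\ge0$ be semialgebraic and integrable in $\tau$ for each $L$. Then $\int F(\tau,L)d\tau$ either vanishes for all large $L$, or is asymptotic to $cL^{-\kappa'}(\log L)^{\ell'}$ for some $c>0$, some $\kappa'\in\mathbb Q$ and some integer $\ell'\ge0$.
\end{enumerate}
The functions $D$ and $\rho$ are semialgebraic, and $W>0$. So $W$ has such an asymptotic form, and (\ref{kappa}) follows.

\subsection{Auxiliary measures}
Put $U_J:=\sum_{n\ge0}(\sum_{j\in G_J}P_j\delta_{v_j})^{*n}$. Let $U$ be the convolution of the $U_J$ with $J\in A$, and $U'$ that of the $U_J$ with $J\in\CC\setminus A$. Then
\begin{equation}\label{green}
\sum_{\sigma\in\Psi_\CC}e^{-\langle z,v_\sigma\rangle}\delta_{v_\sigma}=U*U'.
\end{equation}
Since $\phi_J(z)<1$ off $A$, the measure $U'$ is finite and has moments of all orders. Also $U'\ge\delta_0$.

Let $X_\tau:=\sum_jY_jv_j$, where the $Y_j$ are independent Poisson variables with means $\tau_j$. It has mean $m_\tau$ and covariance $\Gamma_\tau-I$. The identity $\int_0^\infty e^{-y}y^n\,dy=n!$ shows that
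\begin{equation}\label{poisson}
U(\cdot)=\int_{[0,\infty)^A}\PP(X_\tau\in\cdot)\,d\tau.
\end{equation}

\begin{lemma}\label{tail}
For all $\tau$ and $x$,
\[
\PP(|X_\tau-x|\le1)\le CD(\tau)^{-1}\exp\big(-|\Gamma_\tau^{-1/2}(x-m_\tau)|\big).
\]
\end{lemma}
\begin{proof}
Let $\mathcal B$ attain the maximum in (\ref{CB}), and condition on the $Y_j$ with $j\notin\mathcal B$. The event then allows only boundedly many values of $(Y_j)_{j\in\mathcal B}$. The atoms of $Y_j$ have mass at most $C\tau_j^{-1/2}$, so the probability is at most $C/D(\tau)$.

Now let $y=\Gamma_\tau^{-1/2}w$ with $|w|=1$. Then $|y|\le1$ and
\[
\log\EE e^{\langle y,X_\tau-m_\tau\rangle}=\sum_j\tau_j\big(e^{\langle y,v_j\rangle}-1-\langle y,v_j\rangle\big)\le C\langle y,\Gamma_\tau y\rangle=C.
\]
Tilting by $e^{\langle y,X_\tau\rangle}$ multiplies the Poisson means by factors $\asymp1$, so the first bound also holds for the tilted law. Hence $\PP(|X_\tau-x|\le1)\le CD(\tau)^{-1}e^{-\langle y,x-m_\tau\rangle}$. It remains to optimize over $w$.
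\end{proof}

The following local limit theorem allows the parameters $\tau_J$ to grow at different rates or to stay bounded. Its proof follows the classical Fourier method, as in \cite{St}. Fix $R_1$ so that every point of $V$ lies within distance $R_1$ of $H$.

\begin{lemma}\label{llt}
Let $\psi\in C_c(\R^d)$. Let $(\tau,L)$ run through a sequence along which $L\to\infty$ and $(\tau,\rho(\tau,L),\iota(L))$ converges in $[0,\infty]^A\times[0,\infty)\times\T$. Then $D(\tau)\,\EE\psi(X_\tau-L\one)$ has a finite limit. The limit is positive if $\psi\ge0$ and $\psi(x)>0$ for $|x|\le R_1$.
\end{lemma}
\begin{proof}
All limits are taken along the sequence. Let $A':=\{J:\tau_J\to\infty\}$. By (\ref{window}), $A_0\subset A'$. Write $X_\tau=X'+X''$, where $X'$ collects the letters with type in $A'$. Let $V'\supset V$ and $H'\supset H$ be the span and the closed group generated by their vectors. Let $\Sigma$ be the covariance of $X'$, as an operator on $V'$; its least eigenvalue tends to infinity. The law of $X''$ converges in total variation to that of a vector $X''_\infty$ with $\PP(X''_\infty=0)>0$. We may write $L\one=h+y$ with $h\in H$, $y\to y_\infty$ and $|y_\infty|\le R_1$. Put $w:=\Sigma^{-1/2}(\EE X'-h)$.

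\textbf{Step 1}: \emph{$D(\tau)^2/\det\Sigma$ has a positive finite limit, and $|w|$ has a finite limit.}
Let $T$ act as $\Sigma^{-1/2}$ on $V'$ and as the identity on $V'^\perp$. Then $T$ tends to the orthogonal projection onto $V'^\perp$. So $T\Gamma_\tau T$ tends to the direct sum of the identity on $V'$ and a positive definite operator on $V'^\perp$. Taking determinants gives the first claim. The vector $u:=T(m_\tau-L\one)$ is the sum of $w$ and a vector converging to a point of $V'^\perp$. Since $\rho^2=\langle(T\Gamma_\tau T)^{-1}u,u\rangle$ converges, $u$ is bounded and $|w|$ converges. Call its limit $\rho'$.

\textbf{Step 2}: \emph{$\sqrt{\det\Sigma}\;\PP(X'-h\in\cdot)$ converges vaguely to $e^{-\rho'^2/2}\mathfrak m$, where $\mathfrak m$ is a Haar measure on $H'$.}
In this step, sums over $j$ run over the letters with type in $A'$. The characteristic function $\varphi$ of $X'-h$ on $V'$ is periodic under the discrete group
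\[
H^*:=\{\xi\in V':\langle\xi,x\rangle\in2\pi\mathbb Z\text{ for all }x\in H'\},
\]
and $|\varphi(\xi)|=\exp(-\sum_j\tau_j(1-\cos\langle\xi,v_j\rangle))$. Let $f(x)=\int_{V'}\hat f(\xi)e^{\mathrm i\langle\xi,x\rangle}d\xi$ with $\hat f\in C_c^\infty(V')$. Then $\EE f(X'-h)=\int\hat f\varphi$.

On a small fixed ball about $0$, we have $|\varphi(\xi)|\le e^{-c\langle\xi,\Sigma\xi\rangle}$. For fixed $\eta$, Taylor's formula gives
\[
\varphi(\Sigma^{-1/2}\eta)=\exp\big(\mathrm i\langle\eta,w\rangle-|\eta|^2/2+o(1)\big).
\]
By dominated convergence, the translate of this ball to $\xi_0\in H^*$ contributes $(2\pi)^{\dim V'/2}e^{-\rho'^2/2}\hat f(\xi_0)+o(1)$ to $\sqrt{\det\Sigma}\int\hat f\varphi$.

On the rest of the support of $\hat f$, the function $|\varphi|^{1/2}$ tends to zero uniformly. Choose a basis $(v_j)_{j\in\mathcal B}$ of $V'$ that maximizes $\prod_{j\in\mathcal B}\tau_j$, and use the $\langle\xi,v_j\rangle$, $j\in\mathcal B$, as coordinates. With the Cauchy-Binet formula, this gives
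\[
\int_{\operatorname{supp}\hat f}|\varphi|^{1/2}\le C_f\prod_{j\in\mathcal B}\tau_j^{-1/2}\le C_f(\det\Sigma)^{-1/2}.
\]
So the rest contributes $o(1)$. By the Poisson summation formula, a suitable normalization of $\mathfrak m$ satisfies $(2\pi)^{\dim V'/2}\sum_{\xi_0\in H^*}\hat f(\xi_0)=\int f\,d\mathfrak m$. This proves the convergence when tested against $f$. Now take such an $f\ge0$ that is positive on a given ball, and apply the result to the functions $f(x)e^{\mathrm i\langle\xi,x\rangle}$. L\'evy's continuity theorem yields vague convergence.

\textbf{Step 3}. By Step 2, for every $x\in\R^d$,
\[
\sqrt{\det\Sigma}\;\EE\psi(X'+x-L\one)\to e^{-\rho'^2/2}\int\psi(x'+x-y_\infty)\,d\mathfrak m(x').
\]
The left side is bounded uniformly in $x$, by Lemma \ref{tail} applied to $X'$. So we may integrate in $x$ against the law of $X''$ and pass to the limit. With Step 1, this proves convergence. Under the additional hypothesis on $\psi$, the atom of $X''_\infty$ at $0$ makes a positive contribution, since $\psi(-y_\infty)>0$.
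\end{proof}

\subsection{The renewal theorem}
We need an elementary compactness principle.

\begin{remark}\label{principle}
Let $L$ and $F$ be real functions on a set, and let $\zeta$ map that set into a compact metric space. Suppose that $F$ has a finite limit along every sequence on which $L\to\infty$ and $\zeta$ converges. Then $F=\Theta\circ\zeta+o(1)$ uniformly as $L\to\infty$, for some continuous $\Theta$. Indeed, interlacing two sequences shows that $\lim F$ depends only on $\lim\zeta$. This defines $\Theta$ on the closed set of such limit points, and a diagonal argument shows that it is continuous there. Extend it by Tietze's theorem. Uniformity follows by passing to subsequences.
\end{remark}

We call a function $F(L)$ \emph{regular} if it has a finite limit along every sequence on which $L\to\infty$ and $\iota(L)$ converges. Equivalently, $F=\Theta\circ\iota+o(1)$ with $\Theta\in C(\T)$. Regular functions form a vector space which is closed for the seminorm $\limsup_{L\to\infty}|F(L)|$. For $\psi\in C_c(\R^d)$, put
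\[
Z_\CC(\psi,L):=\sum_{\sigma\in\Psi_\CC}\psi(v_\sigma-L\one).
\]

\begin{proposition}\label{renewal}
{\rm(1)} For all $L\ge1$ and $x\in\R^d$,
\[
N_\CC(L\one+x,1)\le C(1+|x|)^Ce^{\langle z,x\rangle}e^{tL}W(L).
\]

{\rm(2)} For every $\psi\in C_c(\R^d)$, the function $Z_\CC(\psi,L)/(e^{tL}W(L))$ is regular.

{\rm(3)} For large $L$, we have $N_\CC(L\one,R_1+1)\gtrsim e^{tL}W(L)$ and $W(L)\lesssim1$.
\end{proposition}
\begin{proof}
(1) We have $|\Gamma_\tau^{-1/2}(L\one+x-m_\tau)|\ge\max\{\rho-|x|,0\}$. Insert Lemma \ref{tail} into (\ref{poisson}), and apply Lemma \ref{W} (1) to the sets $\{R-1\le\rho\le R\}$, $R\in\mathbb N$. We obtain
\begin{equation}\label{poly}
U\{y:|y-L\one-x|\le1\}\le C(1+|x|)^CW(L).
\end{equation}
The same bound holds for $U*U'$, because $U'$ has all moments. Now use (\ref{green}) and $\langle z,\one\rangle=t$.

(2) We first show that
\begin{equation}\label{FU}
\frac1{W(L)}\int\psi(y-L\one)\,dU(y)=\frac1{W(L)}\int\EE\psi(X_\tau-L\one)\,d\tau
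\end{equation}
is regular. As in (1), the region $\{\rho>R\}$ contributes at most $C_\psi e^{-R/2}$. So it suffices to integrate over $\{\rho\le R\}$ with $R$ fixed. There, Lemma \ref{llt} and Remark \ref{principle} give
\[
D(\tau)\,\EE\psi(X_\tau-L\one)=\Theta(\tau,\rho,\iota(L))+o(1)
\]
uniformly, with $\Theta$ continuous on $[0,\infty]^A\times[0,R]\times\T$. By the Stone-Weierstrass theorem, $\Theta$ is a uniform limit of finite sums of products $M\cdot\Theta_0$. Here $\Theta_0\in C(\T)$, and $M$ is a monomial in $\rho$ and the $(1+\tau_J)^{-1}$. In view of Lemma \ref{W} (1), it remains to see that
\[
\frac1{W(L)}\int_{\{\rho\le R\}}M\,\frac{d\tau}{D(\tau)}
\]
converges as $L\to\infty$. This quotient is bounded, and (CLR) applies to both its numerator and its denominator. So it converges.

Put $\tilde\psi(y):=e^{\langle z,y\rangle}\psi(y)$. By (\ref{green}),
\[
e^{-tL}Z_\CC(\psi,L)=\iint\tilde\psi(y+x-L\one)\,dU(y)\,dU'(x).
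\]
Thus (2) follows from the regularity of (\ref{FU}) by dominated convergence, using (\ref{poly}).

(3) Let $0\le\psi\le1$ be positive for $|x|\le R_1$ and zero for $|x|\ge R_1+1$. By Lemma \ref{llt} and compactness, $D(\tau)\EE\psi(X_\tau-L\one)\ge c$ on $\{\rho\le1\}$ for large $L$. Since $U'\ge\delta_0$, the first claim follows from (\ref{green}) and (\ref{poisson}).

Consequently, for large $T$, the integral $\int_T^{2T}W(L)dL$ is at most a constant times the total weight $\sum e^{-\langle z,v_\sigma\rangle}$ of the words with $|v_\sigma-L\one|\le R_1+1$ for some $L\in[T,2T]$. For each such word there is an integer $s\in[0,CT]$ with $|s+\log a_{\sigma,k}|\le C$ for all $k$.

Fix $s$. For $J\in\CC$, choose $k\in J$ that lies in no smaller member of $\CC$. Given the earlier blocks, the sum of $-\log a_{j,k}$ over the $J$-block must lie in a given interval of length $2C$. The total weight of such $J$-blocks is the expected number of visits to this interval by a possibly killed random walk with increments at least $c$. It is therefore bounded. Summing over the blocks, from the last to the first, we see that each $s$ contributes at most $C$. Hence $\int_T^{2T}W(L)dL\le CT$, and the asymptotic form of $W$ forces $W\lesssim1$.
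\end{proof}

When $\card A=1$ and $V=\R^d$, the factor $W(L)\asymp L^{-(d-1)/2}$ is the familiar decay of the Green function of a random walk along its drift; see \cite{NS}.

\section{Proofs of Theorems \ref{main}, \ref{LG} and Proposition \ref{sharp}}

\subsection{Proof of Theorem \ref{main}}
Lemma \ref{W} (2) and Proposition \ref{renewal} (3) show that $0\le\kappa\le\frac{d-1}2$, and that $\ell=0$ if $\kappa=0$. Put
\[
g(L):=e^{tL}L^{-\kappa}(\log L)^\ell.
\]
For a leading chain, $e^{tL}W_\CC(L)/g(L)$ converges by (CLR). For any other chain, $N_\CC(L\one,R)=o(g(L))$ for each $R$, by Lemma \ref{critical} (1). Hence Proposition \ref{renewal} and Lemma \ref{compare} give
\begin{gather}
Z_\CC(\psi,L)/g(L)\ \text{ is regular for every chain $\CC$ and every }\psi\in C_c(\R^d),\label{reg}\\
\card\Lambda_\theta(L)\asymp g(L)\ \text{ uniformly in }\theta.\label{count}
\end{gather}

\begin{lemma}\label{bad}
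We have $\lim_{K\to\infty}\limsup_{L\to\infty}\sup_\theta B_\theta(K,L)/g(L)=0$.
\end{lemma}
\begin{proof}
Let $\omega$ be bad, with ancestor $\sigma$. For some $k$, either the left or the right endpoints of the $k$th sides of $F_\omega$ and $F_\sigma$ are within distance $Ca_{\omega,k}$. We treat the left endpoints; for the right ones, replace $0$ by $1$ below.

Let $n_k(\sigma)<n\le n_k(\omega)$ and $\overline a:=\max a_{i,k}$. If the $k$th component of the $n$th letter of $\omega$ does not fix $0$, then the distance between the endpoints is at least $c\,\overline a^{\,n-n_k(\omega)}a_{\omega,k}$. This forces $n_k(\omega)-n\le C$. By (\ref{gap}), there are at least $cK$ positions $n$ in this range, and they make up terminal segments of at most $d$ blocks. Put $M:=\lfloor cK/d\rfloor$. Then for some $J\ni k$, the $J$-block of $\omega$ ends with a string $u$ of $M$ letters, of which the first $M-C$ fix $0$ in the $k$th coordinate.

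Fix $k$, $J$ and a leading chain $\CC\ni J$. By (A2), some letter of $G_J$ does not fix $0$ in the $k$th coordinate. As $\phi_J(z)\le1$, the strings $u$ above satisfy $\sum_ue^{-\langle z,v_u\rangle}\le C(1-c)^M$. Delete $u$ from $\omega$ and apply (\ref{stop}) and Proposition \ref{renewal} (1). The number of the corresponding bad words in $\Psi_\CC$ is then at most
\[
\sum_uN_\CC(L\one-v_u,R_0)\le CM^C(1-c)^Mg(L).
\]
The other chains contribute $o(g(L))$. Since $M\to\infty$ with $K$, the lemma follows.
\end{proof}

Using (\ref{order}), (\ref{count}) and Lemma \ref{bad} with one large $K$, we see that for large $L$ every minimizer $\alpha$ for $\Phi(e^L\mu)$ satisfies
\begin{equation}\label{size}
\card\alpha\asymp\Phi(e^L\mu)\asymp g(L).
\end{equation}
A cubic grid gives $e_{n,r}^r(\mu)\lesssim n^{-r/d}$. By (\ref{lagr}), $\Phi(e^L\mu)\lesssim e^{Ld/(d+r)}$, so $t\le\frac d{d+r}<1$.

\begin{proposition}\label{penal}
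There is a continuous function $\Theta:\T\to(0,\infty)$ such that
\[
\Phi(e^L\mu)=g(L)\big(\Theta(\iota(L))+o(1)\big)\qquad(L\to\infty).
\]
\end{proposition}
\begin{proof}
Every point of the compact group $\T$ is a limit of $\iota(L)$ along some sequence $L\to\infty$. So positivity will follow from (\ref{size}), and we only need to show that $\Phi(e^L\mu)/g(L)$ is regular. By (\ref{additive}) and Lemma \ref{bad}, it suffices to prove, for each fixed large $K$, that $\Phi_K/g$ is regular, where
\[
\Phi_K(L):=\int_0^1\sum_{\sigma\in\Lambda_\theta(L-K)}\Phi(e^L\mu_\sigma)\,d\theta.
\]
The average over $\theta$ serves to remove the discontinuities of the stopping rule.

Let $N$ be a large integer. For large $L$, all words occurring here have a $[d]$-block of length at least $2N$, and we consider only such words. Let $\sigma^*$ be obtained from $\sigma$ by keeping only the first $N$ and the last $N$ letters of each block of length at least $2N$. There are finitely many possible words $\sigma^*$. Write $x:=v_\sigma-L\one$.

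\textbf{Step 1}: \emph{the stopping rule.} The measure of $\{\theta:\sigma\in\Lambda_\theta(L-K)\}$ equals the measure of the set of $s$ for which $\sigma$ is an $s$-word and
\[
p_\sigma e^{-rs}\le e^{K-L}<p_{\sigma'}e^{-r(s-1)}.
\]
Here $\sigma'$ is the $(s-1)$-word with $[\sigma]\subset[\sigma']$. Let $S_k(l)$ be the sum of $-r\log a_{j,k}$ over the $l$ letters of $\sigma$ that end at position $n_k(\sigma)$. Substitute $y=rs-\log p_\sigma-L$, so that $x_k-y=-r\log a_{\sigma,k}-rs$. The conditions become
\begin{equation}\label{boxes}
0\le x_k-y<S_k(1)\quad(1\le k\le d),\qquad0\le y+K<r+\log(p_{\sigma'}/p_\sigma).
\end{equation}
Moreover, $n_k(\sigma')=n_k(\sigma)-l_k$, where $l_k$ is determined by
\[
S_k(l_k)\le x_k-y+r<S_k(l_k+1).
\]
The $l_k$ are bounded by a constant. The ratio $p_{\sigma'}/p_\sigma$ depends only on the $l_k$ and on the letters within bounded distance before the positions $n_k(\sigma)$. So for large $N$, (\ref{boxes}) defines a set of pairs $(x,y)$ that depends only on $\sigma^*$. In the coordinates $(x_1-y,\dots,x_d-y,y)$, this set is a finite disjoint union of bounded boxes. The length of its section at $x$ is therefore continuous in $x$. We conclude that
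\[
\Phi_K(L)=\sum_\sigma\chi_{\sigma^*}(v_\sigma-L\one)\,\Phi(e^L\mu_\sigma),
\]
where each $\chi_{\sigma^*}\ge0$ is continuous and vanishes outside a ball depending only on $K$.

\textbf{Step 2}: \emph{the local measures.} Let $\nu_\sigma$ be the image of $\mu_\sigma/p_\sigma$ under the coordinatewise increasing affine map from $F_\sigma$ onto $[0,1]^d$. Let $\nu_\sigma^x$ be the image of $\nu_\sigma$ under $\operatorname{diag}(e^{-x_k/r})$. Multiplying a measure by $b>0$ has the same effect on $\Phi$ as dilating it by $b^{1/r}$. Hence $\Phi(e^L\mu_\sigma)=\Phi(\nu_\sigma^x)$.

Conditioned on $[\sigma]$, the symbols $i_n$ are independent. The law of $i_n$ depends only on the $n$th letter of $\sigma$, and is $(p_i)$ beyond the end of $\sigma$. The measure $\nu_\sigma$ is the law of the point whose $k$th coordinate is that of $\pi(i_{n_k(\sigma)+1},i_{n_k(\sigma)+2},\dots)$. Delete the symbols at the positions that were removed in forming $\sigma^*$. This produces the conditional law on $[\sigma^*]$, and it keeps the $N$ symbols following each position $n_k(\sigma)$. So $\nu_\sigma$ and $\nu_{\sigma^*}$ can be coupled within distance $Ce^{-cN}$.

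If two probability measures on a fixed ball can be coupled within distance $\eta\le1$, their values of $\Phi$ differ by $O(\eta^{\min\{1,r\}})$. Hence $x\mapsto\Phi(\nu_{\sigma^*}^x)$ is continuous, and $|\Phi(\nu_\sigma^x)-\Phi(\nu_{\sigma^*}^x)|\le C_Ke^{-cN}$ on the support of $\chi_{\sigma^*}$. Put $\psi_\omega(x):=\chi_\omega(x)\Phi(\nu_\omega^x)$, so that $\psi_\omega\in C_c(\R^d)$. By (\ref{count}), for large $L$,
\begin{equation}\label{approx}
\Big|\Phi_K(L)-\sum_\omega\sum_{\sigma:\,\sigma^*=\omega}\psi_\omega(v_\sigma-L\one)\Big|\le C_Ke^{-cN}g(L).
\end{equation}

\textbf{Step 3}: \emph{summation.} Fix $\omega$ and a chain $\CC$ with $\omega\in\Psi_\CC$. The words with $\sigma^*=\omega$ arise by inserting an arbitrary string of the appropriate type into the middle of each block of $\omega$ of length $2N$. Put $\psi:=\psi_\omega(v_\omega+\cdot)$. The inner sum in (\ref{approx}) is then the sum defining $Z_\CC(\psi,L)$, restricted to words in which certain prescribed blocks are empty. Requiring the $J$-block to be empty has the same effect as replacing $\psi$ by $\psi-\sum_{j\in G_J}\psi(\cdot+v_j)$. So the inner sum equals $Z_\CC(\psi',L)$ for some $\psi'\in C_c(\R^d)$, and its quotient by $g$ is regular by (\ref{reg}). Letting $N\to\infty$ in (\ref{approx}) completes the proof.
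\end{proof}

We now remove the penalty. Define
\[
\check e(n):=\sup_{L\in\R}e^{-L}\big(\Phi(e^L\mu)-n\big),\qquad Q(w):=\sup_{y\in\R}e^{-y}\big(t^\kappa e^{ty}\Theta(w+\iota(y))-1\big).
\]
By (\ref{lagr}), $\check e(n)\le e_{n,r}^r(\mu)$. Since $0<t<1$ and $\Theta\asymp1$, the second supremum is positive and is attained in a compact interval independent of $w\in\T$. So $Q$ is positive and continuous.

\begin{lemma}\label{legendre}
Both $\check e(n)$ and $e_{n,r}^r(\mu)$ are of the form $ne^{-L_n}(Q(\iota(L_n))+o(1))$.
\end{lemma}
\begin{proof}
We have $g(L_n)\sim t^\kappa n$ and
\[
n^{-1}e^{L_n}\check e(n)=\sup_ye^{-y}\big(n^{-1}\Phi(e^{L_n+y}\mu)-1\big).
\]
Let $n$ be large. For $y\ge0$, the expression under the supremum is at most $Ce^{(t-1)y}$, because $e^{-tL}g(L)$ is eventually non-increasing. For $y\le-C$ it is negative, by (\ref{size}) and the monotonicity of $\Phi(e^L\mu)$ in $L$. On compact intervals Proposition \ref{penal} applies uniformly. This proves the claim for $\check e(n)$.

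It remains to bound $e_{n,r}^r(\mu)$ from above. We mix two minimizers, in the spirit of the Shapley-Folkman lemma. Consider the set of $L$ for which (\ref{lagr}) has a minimizer $\le n$, and the set of $L$ for which it has a minimizer $\ge n$. Both are closed, and together they cover $\R$. The first contains all very negative $L$, and by (\ref{size}) the second contains all large $L$. So some $L$ belongs to both. There are then minimizers $\alpha^-,\alpha^+$ for $\Phi:=\Phi(e^L\mu)$ with $\card\alpha^-\le n\le\card\alpha^+$. Since $\Phi\ge n$, we have $L\to\infty$ with $n$. By (\ref{size}), $g(L)\asymp n$, and hence $|L-L_n|\le C$.

Let $\varepsilon\in(0,1)$ and $\eta:=\varepsilon n$. By Lemma \ref{bad}, we can fix $K$ and $\theta$ so that for large $n$ both error terms in the first assertion of Lemma \ref{local} are at most $\eta$. Let $\alpha_\sigma^\pm$ be the sets provided by that lemma. We call $e^L\int\dist(x,\alpha_\sigma^\pm)^rd\mu_\sigma$ the distortion of $\alpha_\sigma^\pm$, and we denote its cardinality plus its distortion by $c_\sigma^\pm$. Then
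\[
c_\sigma^\pm\ge\Phi(e^L\mu_\sigma),\qquad\sum_\sigma c_\sigma^\pm\le\Phi+2\eta,\qquad\sum_\sigma\big(c_\sigma^\pm-\Phi(e^L\mu_\sigma)\big)\le2\eta.
\]
So for any choice of one sign for each $\sigma$, the total cardinality plus the total distortion is at most $\Phi+4\eta$. By (\ref{stop}), $\Phi(e^L\mu_\sigma)\le C_K$. Hence $\card\alpha_\sigma^+\le C_K+2\eta\le3\eta$ for large $n$.

Start with all signs equal to $-$, so that the total cardinality is at most $n+\eta$. Change the signs to $+$ one at a time, and stop if the next change would raise the total cardinality above $n+\eta$. If all signs get changed, the total distortion is at most $\Phi-\card\alpha^++\eta\le\Phi-n+\eta$. Otherwise, the total cardinality is at least $n-2\eta$, and the total distortion is at most $\Phi-n+6\eta$. In both cases, the union of the chosen sets shows that
\[
e^r_{\lfloor(1+\varepsilon)n\rfloor,r}(\mu)\le e^{-L}(\Phi-n+6\eta)\le\check e(n)+C\varepsilon ne^{-L_n}.
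\]
Given a large $n'$, apply this with $n=\lfloor n'/(1+\varepsilon)\rfloor$. We have $|L_n-L_{n'}|\le C\varepsilon$, and $Q\circ\iota$ is uniformly continuous. Letting $n'\to\infty$ and then $\varepsilon\to0$ gives the required upper bound.
\end{proof}

Since $1/t-1=r/s_r$, Lemma \ref{legendre} is the asymptotic formula of Theorem \ref{main}.

It remains to prove the last assertion. By duality for closed subgroups of $\R^d$, we have $\R\one\subset H_\CC$ if and only if
\begin{equation}\label{dual}
\langle\xi,v_j\rangle\in\mathbb Z\text{ for all }j\text{ with type in }A_0\quad\Longrightarrow\quad\langle\xi,\one\rangle=0.
\end{equation}
Suppose that $\T$ is not a point. By (\ref{top}), there is a $\xi$ with $\gamma:=\langle\xi,\one\rangle\ne0$ and $\mathbf n:=(\langle\xi,v_i\rangle)_{i\in G}\in\mathbb Z^G$. Then
\[
(\log p_i)_{i\in G}=-\frac{\mathbf n}\gamma-r\sum_{k=1}^d\frac{\xi_k}\gamma(\log a_{i,k})_{i\in G},\qquad\sum_k\frac{\xi_k}\gamma=1.
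\]
So $(\log p_i)$ lies in one of countably many affine subspaces of $\R^G$, indexed by $\mathbf n$, each of dimension at most $d$. If $\card G>d$, each of them lies in a hyperplane. The connected analytic hypersurface $\sum_ie^{x_i}=1$ lies in no hyperplane, so it meets each of these subspaces in a null set. This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{LG}}
The dominant sets are $[1],\dots,[d]$, so there is only one chain. Let $k<d$. For a letter $j$ of type $[l]$, the $(k+1)$th coordinate of $v_j$ exceeds the $k$th if $l>k$, and equals it if $l<k$. Since $\sum_l\lambda_{[l]}m_{[l]}=\one$ and $\lambda_{[d]}>0$, it follows that $\lambda_{[k]}>0$. Thus $A_0=A=\CC$. The $d$ vectors $m_J$ are independent, so $V=\R^d$. Lemma \ref{W} (3) gives $W\asymp1$, that is, $\kappa=\ell=0$. The criterion for convergence is (\ref{dual}).

The vector $\beta=rz$ solves (\ref{LGeq}). Conversely, let $(t',\beta)$ be any solution and put $z:=\beta/r$. Then $\langle z,\one\rangle=t'$ and $\phi_{[k]}(z)=1$ for all $k$. In (\ref{mean}), the first $l$ coordinates $u_{[l],1},\dots,u_{[l],l}$ of $u_{[l]}$ are positive and strictly increasing. Solve the triangular system $\sum_l\lambda_l'u_{[l]}=\one$. We have $\lambda_d'>0$ and, by downward induction,
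\[
\lambda_k'u_{[k],k}=\sum_{l>k}\lambda_l'\big(u_{[l],k+1}-u_{[l],k}\big)>0.
\]
So $\lambda:=\lambda'/(1+\sum_l\lambda_l'\gamma_{[l]})$ completes $z$ to a critical pair. By Lemma \ref{critical} (2), $t'=t$. \qed

\subsection{Proof of Proposition \ref{sharp}}
By (\ref{top}), the space $V$ always contains $\one$ and the vectors $(\log a_{i,k})_{k=1}^d$, $i\in G$.

(1) If all $f_i$ are similarities, the only chain is $\{[2]\}$. Then $A=\CC$, $V=\R\one$ and $W\asymp1$. Otherwise every chain has two elements and $V=\R^2$. Lemma \ref{W} (3) then gives $W\asymp L^{-(2-\card A)/2}$ for each leading chain.

(2) Let $0<b\le\frac14$, $G=\{0,1\}^2$, $p_i=\frac14$ and
\[
f_i(x)=\big(bx_1+i_1(1-b),\ b^2x_2+i_2(1-b^2)\big).
\]
The measure $\mu$ is carried by $8^k$ squares of side $b^{2k}$ and mass $8^{-k}$, at mutual distances at least $b^{2k-1}/2$. Given $8^k/2$ points, at least half of the squares are at distance at least $b^{2k-1}/4$ from all of them. Hence
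\[
e_{8^k,r}(\mu)\le\sqrt2\,b^{2k},\qquad e_{8^k/2,r}(\mu)\ge2^{-1/r}b^{2k-1}/4.
\]
In particular, $s_r=\log8/\log b^{-2}$. If the quantization coefficient existed, the ratio $e_{8^k/2,r}(\mu)/e_{8^k,r}(\mu)$ would tend to $2^{1/s_r}=b^{-2/3}$. But this ratio is at least $2^{-1/r}/(4\sqrt2\,b)$, which is larger when $b$ is small.

(3) Let $G=\{-1,1\}^d$. Put $f_{i,k}(y)=y/4$ if $i_k=-1$, and $f_{i,k}(y)=(y+1)/2$ if $i_k=1$. Let
\[
p_i:=2^{-d}(1+\varepsilon\,i_1\cdots i_d).
\]
All proper marginals of $(p_i)$ are uniform. So for $J\ne[d]$ and $y>0$,
\[
\phi_J\big(\tfrac yd\one\big)=u(y)^{\card J},\qquad u(y):=2^{-y}\big(2^{-ry/d}+4^{-ry/d}\big).
\]
Let $y_0>0$ solve $u(y_0)=1$. At $\varepsilon=0$, the quantity $\phi_{[d]}(\frac{y_0}d\one)$ equals $1$, and its derivative in $\varepsilon$ is
\[
y_02^{-dy_0}\big(2^{-ry_0/d}-4^{-ry_0/d}\big)^d>0.
\]
Fix a small $\varepsilon>0$. The solution $y$ of $\phi_{[d]}(\frac yd\one)=1$ then exceeds $y_0$. So $z:=\frac yd\one$ satisfies $\phi_J(z)<1$ for all $J\ne[d]$. By symmetry, $m_{[d]}$ is a positive multiple of $\one$. Hence $z$ belongs to a critical pair for every chain, and all chains are leading, with $A=\{[d]\}$ and $V=\R^d$. Lemma \ref{W} (3) gives $W\asymp L^{-(d-1)/2}$.

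(4) Let $J_0:=\{1,3,5,7\}$ and
\[
V_0:=\{x\in\R^8:x_1+x_2=x_3+x_4,\ x_5+x_6=x_7+x_8\},\qquad S:=V_0\cap\{-1,1\}^8.
\]
The set $S$ spans the six-dimensional space $V_0$. For $X,Y>0$ and a large integer $N$, define a probability vector $w$ on $\{0,\dots,2N\}^8$ as follows:
\begin{itemize}
\item mass $X^2N^{-8}$ at each point whose coordinates lie in $\{1,\dots,N\}$ on $J_0$ and vanish off $J_0$;
\item mass $Y^2N^{-16}$ at each point of $\{N+1,\dots,2N\}^8$;
\item the remaining mass at $0$.
\end{itemize}
Such dilute mixtures were used in \cite{LMW} to prescribe R\'enyi entropies of marginals. Let $\Omega_J$ be the sum of the square roots of the weights of the $J$-marginal of $w$. As $N\to\infty$, locally uniformly in $(X,Y)$,
\[
\Omega_J\to\begin{cases}1,&J\not\supset J_0,\\1+X,&J_0\subset J\ne[8],\\1+X+Y,&J=[8].\end{cases}
\]

Let $G:=S\times\operatorname{supp}w$ and $0<b<1/e$. For $i=(\epsilon,u)\in G$, put $p_i:=w(u)/\card S$ and $a_{i,k}^r:=be^{\epsilon_k}$. Once $b$ and $N$ are fixed and $r$ is small, we can choose the maps $f_{i,k}$ to depend only on $(\epsilon_k,u_k)$, with different pairs giving disjoint subintervals of $(0,1)$. This defines a Bara\'nski sponge. The set $J_0$ is dominant, because $(1,-1,1,-1,1,-1,1,-1)\in S$.

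Take $z:=\frac1{16}\one$. Then $\phi_J(z)=\vartheta_J\Omega_J$, where $\vartheta_J=c_Jb^{\card J/16}$ and $c_J>0$ depends only on $J$. Fix $b$ so small that all $\vartheta_J<1$ and $\vartheta_J$ decreases strictly as $J$ grows. Define $X_0,Y_0>0$ by
\[
\vartheta_{J_0}(1+X_0)=\vartheta_{[8]}(1+X_0+Y_0)=1.
\]
The maps $(X,Y)\mapsto(\Omega_{J_0}-1,\Omega_{[8]}-\Omega_{J_0})$ tend to the identity. By Brouwer's theorem, for large $N$ they take the value $(X_0,Y_0)$ at points that tend to $(X_0,Y_0)$. So we can fix $N,X,Y$ with
\[
\phi_{J_0}(z)=\phi_{[8]}(z)=1,\qquad\phi_J(z)<1\text{ for all other }J.
\]

Under the weights $P_j$, the components $\epsilon$ and $u$ of a letter are independent. The coordinate permutations that preserve $S$ act transitively on $[8]$, and those that also preserve $J_0$ act transitively on $J_0$. Hence $m_{[8]}$ is a positive multiple of $\one$. Likewise, $m_{J_0}$ is a linear combination of $\one$ and the indicator vector of $J_0$, so $m_{J_0}\in V_0$. Thus $z$ belongs to a critical pair for every chain, with $A_0=\{[8]\}$ and $V=V_0$. All chains are leading, and $t=\frac12$.

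If $J_0\notin\CC$, then $W_\CC\asymp L^{-5/2}$ by Lemma \ref{W} (3). Suppose that $J_0\in\CC$, so that $A=\{[8],J_0\}$. The vectors $v_j$, $j\in G_{J_0}$, span $\R^8/V_0$, because the pairs $(\epsilon_1-\epsilon_3,\epsilon_5-\epsilon_7)$, $\epsilon\in S$, span $\R^2$. By (\ref{CB}), for large $L$ we have $D(\tau)^2\asymp L^6(1+\tau_{J_0})^2$ whenever $|\tau-L\lambda|\le C\sqrt L$. The inclusions in Lemma \ref{W} (3) give
\[
W_\CC(L)\asymp L^{1/2}L^{-3}\int_0^{\sqrt L}\frac{dy}{1+y}\asymp L^{-5/2}\log L.
\]
So $\kappa=\frac52$, $\ell=1$ and $s_r=r$. The claim now follows from Theorem \ref{main}. \qed

\end{document}
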